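# Hausdorff quotients of Lorentzian strata are balls, but triangular Grassmannians need not be manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Huh, Kummer and Lorscheid determined the topology of the space of Lorentzian polynomials with a fixed support, and showed that it is homeomorphic to a thin Schubert cell over the triangular hyperfield. We extend their theorem to the Hausdorff compactification: for every polymatroid, the compactified space of rescaling classes of Lorentzian polynomials is a closed ball. We also disprove their conjecture that the whole triangular Grassmannian is homeomorphic to the space of multiaffine Lorentzian polynomials, and we decide it for all but finitely many pairs $(d,n)$.

## 1. Introduction

Let $J\subseteq\Delta^d_n=\{\beta\in\mathbb N^n:\sum\beta_i=d\}$ be an M-convex set, with convex hull $P$. Let $\mathbb PL_J$ be the projectivized space of Lorentzian polynomials with support $J$, and let $\underline L_J$ be its quotient by positive rescaling of the variables. Let $\mathbb PL(d,n)_\boxtimes$ be the projectivized space of all multiaffine Lorentzian polynomials of degree $d$ in $n$ variables.

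Call a finite family of nonnegative reals *null* if each member is at most the sum of the others. For $0<q<\infty$, a *$\mathbb T_q$-matroid* of rank $d$ on $E$ is a nonzero function $p:\binom Ed\to\mathbb R_{\ge0}$ such that

$$\big((p(S+e)\,p(T-e))^{1/q}\big)_{e\in T\setminus S}\ \text{ is null whenever } |S|=d-1,\ |T|=d+1. \tag{1}$$

Up to scaling, those on $[n]$ form the Grassmannian $\mathrm{Gr}(d,n)(\mathbb T_q)$. The intersection over all $q>0$ is $\mathrm{Gr}(d,n)(\mathbb T_0)$. Fixing the support gives the thin Schubert cell $\mathrm{Gr}_J(\mathbb T_q)$. Imposing only the three-term relations gives the weak cell $\mathrm{Gr}^{\rm w}_J(\mathbb T_q)$. Both cells are defined for all M-convex $J$ in [1]. An underline denotes the quotient by rescaling.

### Previous results

Brändén [5] proved that $\mathbb PL(d,n)_\boxtimes$ is a closed ball of dimension $\binom nd-1$. Dong and Shi [7] proved analogues for Lorentzian polynomials on cones and for multiaffine stable polynomials.

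For arbitrary supports, the best known result is the main theorem of Baker, Huh, Kummer and Lorscheid [1]. It says that $\mathbb PL_J$, $\mathrm{Gr}_J(\mathbb T_q)$ and $\mathrm{Gr}^{\rm w}_J(\mathbb T_q)$ are all homeomorphic to a ball with the Dressian removed from its boundary, and likewise for the orbit spaces. The sequel [2] proves inclusions between these spaces. The closure $\overline{\mathbb PL}_J$ need not be a ball [1].

Two problems are left open in [1].

* **Question 1.24.** The map sending an orbit to its closure embeds $\underline L_J$ in the space of compact subsets of $\overline{\mathbb PL}_J$, with the Hausdorff metric. The closure of the image is the *Hausdorff compactification* $\mathrm{HC}(\underline L_J)$. Is it a ball for every matroid, and is its analogue over $\mathbb T_q$? This is verified in [1] when the reduced Dressian is a point, and in some cases where it is one-dimensional.
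* **Conjecture 1.10.** $\mathrm{Gr}(d,n)(\mathbb T_q)$ is homeomorphic to $\mathbb PL(d,n)_\boxtimes$. It is shown in [1] that the Euler characteristics agree.

### New results

**Theorem A.** *Let $J$ be any M-convex set and let $0<q<\infty$.*

1. *$\mathrm{HC}(\underline L_J)$ and $\mathrm{HC}(\underline{\mathrm{Gr}}^{\rm w}_J(\mathbb T_q))$ are closed balls of the same dimension. The added points lie in the boundary sphere.*
2. *The universal family $\mathcal U_J=\{(Z,f):Z\in\mathrm{HC}(\underline L_J),\ f\in Z\}$ is a closed ball. The projection $\mathcal U_J\to\overline{\mathbb PL}_J$ is surjective and is a homeomorphism over $\mathbb PL_J$.*

**Theorem B.** *Let $0<q<\infty$.*

1. *$\mathrm{Gr}(d,n)(\mathbb T_q)$ and $\mathrm{Gr}(d,n)(\mathbb T_0)$ are contractible.*
2. *If $\min(d,n-d)\le2$, then $\mathrm{Gr}(d,n)(\mathbb T_q)$ is a closed ball of dimension $\binom nd-1$.*
3. *If $\min(d,n-d)\ge3$ and $\max(d,n-d)\ge106$, then $\mathrm{Gr}(d,n)(\mathbb T_q)$ is not a topological manifold with boundary.*

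Thus Conjecture 1.10 fails for $(d,n)=(3,109)$. For $n\ge211$ it holds exactly when $\min(d,n-d)\le2$. We do not settle the finitely many remaining pairs, nor Question 1.24 for the strong cells $\mathrm{Gr}_J(\mathbb T_q)$.

The proof in [1] contracts a stratum radially in logarithmic coordinates. That contraction never moves a point in from infinity. To prove Theorem A we accelerate it along the Dressian, and we control the resulting error by Lemma 1. To prove Theorem B(3) we construct a $\mathbb T_1$-matroid whose space of single-element extensions is disconnected. For oriented matroids this phenomenon was found by Mnëv and Richter-Gebert [14].

## 2. An estimate for Lorentzian matrices

**Lemma 1.** *Let $C=(c_{ij})$ be a symmetric $m\times m$ matrix with zero diagonal, positive off-diagonal entries and exactly one positive eigenvalue. For $0\ne v\in\ker C$ and $A\subseteq[m]$ put*

$$G=\sum_{i\ne j}v_iv_jc_{ij}\log c_{ij},\qquad S_A=\sum_{i,j\in A}v_iv_jc_{ij}.$$

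*Then $G>0$. Suppose further that $[m]=A\sqcup B$ with $|A|,|B|\ge2$, that $0<\eta<1/196$, and that*

$$c_{ii'}c_{jj'}\le\eta\,c_{ij}c_{i'j'}\qquad(i,i'\in A,\ j,j'\in B). \tag{2}$$

*Then $S_A\le K_m\sqrt\eta\,G$, where $K_m$ depends only on $m$.*

*Proof.* Write $c_{ij}=\langle p_i,p_j\rangle$, where the $p_i$ are the images of the basis vectors in the Minkowski space $\mathbb R^m/\ker C$. They lie on one half of the light cone, and $\sum v_ip_i=0$. Since $Cv=0$, replacing $(p_i,v_i)$ by $(t_ip_i,v_i/t_i)$ with $t_i>0$ changes none of $G$, $S_A$ and (2).

Let $w$ be any unit timelike vector with all $\langle w,p_i\rangle>0$, and rescale so that $\langle w,p_i\rangle=1$. Then $c_{ij}=\frac12|\xi_i-\xi_j|^2$ for distinct unit vectors $\xi_i\in\mathbb R^m$, and $\sum v_i=0$.

Now $G$ is a thin-plate energy in the sense of Duchon [8], and we compute it by Schoenberg's Gaussian method [18]. For $c\ge0$,

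$$c\log c=\int_0^\infty\big(e^{-tc}-1+c(1-e^{-t})\big)\,\frac{dt}{t^2}.$$

Put $\hat v(\omega)=\sum_j v_je^{\mathrm i\omega\cdot\xi_j}$. Using $\sum v_i=0$, $v^TCv=0$ and the Fourier transform of the Gaussian, we get

$$G=\int_0^\infty\sum_{i,j}v_iv_je^{-t|\xi_i-\xi_j|^2/2}\,\frac{dt}{t^2}=k_m\int_{\mathbb R^m}|\hat v(\omega)|^2|\omega|^{-m-2}\,d\omega$$

with $k_m>0$. Hence $G>0$. By Fourier inversion and Cauchy–Schwarz, every $\varphi\in C_c^\infty(\mathbb R^m)$ satisfies

$$\Big|\sum v_i\varphi(\xi_i)\Big|^2\le k'_m\,G\int|\hat\varphi(\omega)|^2|\omega|^{m+2}\,d\omega. \tag{3}$$

For the second claim we may assume $S_A>0$, and after scaling $v$ that $S_A=1$. We can then take $w=\pm\sum_Av_ip_i=\mp\sum_Bv_ip_i$. The situation is symmetric in $A$ and $B$, so assume that $\{\xi_i\}_{i\in A}$ has the smaller diameter, $\delta=|\xi_{i_0}-\xi_{i_1}|$. By (2), $\delta^2\le4\sqrt\eta$.

We claim that $|\xi_j-\xi_{i_0}|\ge2\delta$ for all $j\in B$. If this fails for some $j$, choose $j'\in B$ with $\ell=|\xi_j-\xi_{j'}|\ge\delta/2$. Then $|\xi_{i_1}-\xi_{j'}|\le3\delta+\ell\le7\ell$. So (2) gives $\delta\ell\le14\sqrt\eta\,\delta\ell$, a contradiction.

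Fix a smooth $\varphi_0$ that equals $|\xi|^2/2$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\varphi(\xi)=\delta^2\varphi_0((\xi-\xi_{i_0})/\delta)$. Then

$$\sum_iv_i\varphi(\xi_i)=\sum_{i\in A}v_ic_{ii_0}=\pm\langle w,p_{i_0}\rangle=\pm1 .$$

By scaling, the integral in (3) is a constant times $\delta^2$. Hence $S_A=1\le K_m\sqrt\eta\,G$. ∎

## 3. Proof of Theorem A

### 3.1. Logarithmic coordinates

The case $d\le1$ is trivial, so let $d\ge2$. For $x\in\mathbb R^J$ put $x=-\infty$ outside $J$, and identify $e^x$ with the polynomial $\sum e^{x(\beta)}t^\beta/\beta!$.

A *quartet* consists of $\alpha\in\Delta^{d-2}_n$ and indices $i,j,k,l$, not necessarily distinct. It has three *sums*: $x(\alpha+e_i+e_j)+x(\alpha+e_k+e_l)$, and those given by the other two pairings. By M-convexity, the number of finite sums is $0$, $2$ or $3$. In the last case the quartet is *full*. We use the following sets.

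* $V$ is the linear space of those $x$ for which the finite sums agree in every quartet that is not full.
* $W\subseteq V$ consists of the restrictions to $J$ of linear functions. It contains the constants.
* $D\subseteq V$ consists of those $x$ for which the largest sum of every full quartet occurs at least twice.
* $X_q\subseteq V$ consists of those $x$ for which $(e^{s_0/q},e^{s_1/q},e^{s_2/q})$ is null for the sums $s_0,s_1,s_2$ of every full quartet.
* $X_L$ consists of those $x$ for which $e^x$ is Lorentzian.

Thus $X_q/W=\underline{\mathrm{Gr}}^{\rm w}_J(\mathbb T_q)$ and $X_L/W=\underline L_J$. We need four known facts.

**(F1)** $D$ is the set of M-concave functions on $J$ [15, Theorem 6.4]. Moreover $D\subseteq X_L\subseteq X_2$, by [6, Theorem 3.14] and [2, §3].

**(F2)** For each $\alpha$ for which the Hessian $(e^{x(\alpha+e_i+e_j)})_{ij}$ is nonzero, choose one index from each parallel class of its support. The resulting principal submatrix $C_\alpha(x)$ has positive off-diagonal entries. A point $x\in V$ lies in $X_L$ if and only if each $C_\alpha(x)$ has exactly one positive eigenvalue. See [6, Theorem 2.25] and [1, §4.2].

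**(F3)** The *cells* of $x$ are the sets $\operatorname{argmax}(x+w)\subseteq J$ for $w\in W$. The relative interiors of their convex hulls partition $P$. The classes of points of $V$ with the same cells are the relative interiors of the cones of a complete fan $\Sigma$, whose smallest cone is $W$. If $B$ is a cell of $\sigma\in\Sigma$ and $\nu\in\sigma$, then some $\nu+w$ vanishes on $B$ and is $\le0$ elsewhere. The span of $\sigma$ consists of the $x\in V$ that agree on each cell with an element of $W$. This is the secondary fan [12, Chapter 7], restricted to $V$.

**(F4)** A function is M-concave if and only if all its cells are M-convex [15, Theorem 6.30]. So $D$ is a union of cones of $\Sigma$.

From now on, $(X,x_*)$ is either $(X_q,0)$, or $X_L$ together with

$$x_*(\beta)=-\tfrac{\log2}2\sum_i\beta_i^2 .$$

In both cases $X$ is closed and $W$-invariant. Also $x_*\in D\subseteq X$, because separable concave functions on $J$ are M-concave.

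Choose $\nu_\sigma$ in the relative interior of each $\sigma\in\Sigma$, with $\nu_W=0$. By barycentric subdivision, each $x\in V$ has a unique expansion

$$x\equiv x_*+\sum_{\sigma\ne W}a_\sigma\nu_\sigma\pmod W \tag{4}$$

with $a_\sigma\ge0$ and $\{\sigma:a_\sigma>0\}$ a chain. The $a_\sigma$ are Lipschitz functions of $x$. Put $T_\sigma=\max_{\tau\supseteq\sigma}a_\tau$.

**Lemma 2.** *There are constants $R_0\ge1$ and $\kappa,K>0$ with the following property. If $x\in X$, $a_\sigma>0$ and $T_\sigma>R_0$, then $\nu_\sigma\in D$. Moreover, if $\lambda$ is the difference of two sums of a full quartet, then*

$$\lambda(\nu_\sigma)>0\quad\Longrightarrow\quad\lambda(x)\ge\kappa T_\sigma-K .$$

*Proof.* Fix an ordering of the sums in each full quartet. The conditions $s_2\le s_1\le s_0\le s_1+q\log2$ define a polyhedron in $V$ whose recession cone lies in $D$. Finitely many such polyhedra cover $X_q$. So $X_q$, and by (F1) also $X_L$, lies within bounded distance of $D$.

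If $\tau\not\subseteq D$, then $a_\tau$ vanishes on $x_*+D$. It is therefore bounded on $X$, say by $R_0$.

Let $\tau_0$ be the largest cone of the chain of $x$ that is contained in $D$. The cone $\tau$ attaining $T_\sigma$ lies in $D$, so $\sigma\subseteq\tau\subseteq\tau_0$ and $\nu_\sigma\in D$.

The three sums of the quartet map $\tau_0$ to a convex subset of the tropical line in $\mathbb R^3/\mathbb R(1,1,1)$, hence into one of its three rays. If $\lambda(\nu_\sigma)>0$, it follows that $\lambda\ge0$ on $\tau_0$. It also follows that $\lambda$ is positive at the relative interior point $\nu_\tau$ of $\tau$. Now apply $\lambda$ to (4), taking for $\kappa$ the least positive number among the finitely many $\lambda(\nu_\tau)$. The terms from cones outside $D$ are bounded. ∎

### 3.2. A Euclidean model of the compactification

Let $\hat V$ be the compact space of tuples $a=(a_\sigma)_{\sigma\neq W}$ with entries in $[0,\infty]$ and support a chain. By (4), the finite tuples form a dense open copy of $V/W$. Let $\hat X$ be the closure of $X/W$ in $\hat V$.

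Fix $R\ge R_0$. Put $\phi(t)=t$ for $t\le R$ and $\phi(t)=2R-R^2/t$ for $R\le t\le\infty$. Put $\chi(t)=\phi(t)/t$, with $\chi(0)=1$ and $\chi(\infty)=0$. Then $\phi$ is $C^1$ and strictly increasing, and $\chi$ is nonincreasing. Define the continuous map

$$\Phi:\hat V\to V/W,\qquad\Phi(a)=\sum_\sigma\Big(\phi(a_\sigma)\prod_{\tau\supsetneq\sigma}\chi(a_\tau)\Big)\nu_\sigma .$$

Let $\sigma(a)$ be the largest cone with $a_\sigma=\infty$, or $W$ if there is none. Put

$$c(a)=x_*+\sum_{\tau\supsetneq\sigma(a)}a_\tau\nu_\tau,\qquad Z(a)=\bigcup_{B\text{ cell of }\sigma(a)}\big\{[e^{c(a)+w}|_B]:w\in W\big\}.$$

Here restrictions are extended by zero, and brackets denote projective classes.

**Lemma 3.** *The map $Z$ is continuous for the Hausdorff metric, and it sends each finite tuple to the corresponding orbit closure. The maps $Z$ and $\Phi$ have the same fibres. Consequently $\mathrm{HC}(X/W)=Z(\hat X)$ is homeomorphic to $\Phi(\hat X)$.*

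The description of Hausdorff limits of orbits by toric degenerations is known [11, 16, 17]. We prove the form we need.

*Proof.* Let finite tuples $a^k$ converge to $a$, and write $\sigma=\sigma(a)$. The corresponding points can be written as $x^k=\nu^k+c^k$, where $c^k\to c(a)$ and $\nu^k\in t_k\nu_\sigma+\sigma$ with $t_k\to\infty$. We show that their orbits converge to $Z(a)$. The first sentence of the lemma then follows, using constant sequences and the density of finite tuples.

If $B$ is a cell of $\sigma$, then by (F3) there are $w^k\in W$ such that $\nu^k+w^k$ vanishes on $B$ and tends to $-\infty$ elsewhere. So each point of $Z(a)$ is a limit of points of the orbits.

Conversely, suppose that $e^{x^k+w^k}\to\pi\ne0$ along a subsequence, and let $A$ be the support of $\pi$. Then $\mu^k=\nu^k+w^k$ converges on $A$ and tends to $-\infty$ elsewhere. Write the barycentre of $A$ as a convex combination $\sum_{\beta\in B}m_\beta\beta$, where $B$ is a cell of $\sigma$ and all $m_\beta>0$. Consider

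$$\Lambda(\nu)=\sum_{\beta\in B}m_\beta\nu(\beta)-\frac1{|A|}\sum_{\beta\in A}\nu(\beta).$$

This functional vanishes on $W$ and is nonnegative on $\sigma$. Also $\Lambda(\nu_\sigma)>0$ unless $A\subseteq B$. Since $\Lambda(\mu^k)\ge t_k\Lambda(\nu_\sigma)$ is bounded above, $A\subseteq B$. Since $\Lambda(\mu^k)\ge0$, also $B\subseteq A$. Finally $\mu^k|_B\in W|_B$, so $[\pi]\in Z(a)$.

It remains to show that each of $Z(a)$ and $\Phi(a)$ records exactly $\sigma(a)$ and the $a_\tau$ with $\tau\supsetneq\sigma(a)$. Both are clearly determined by these data. From $\Phi(a)$ we recover the $a_\tau$ by descending the chain until an infinite value appears.

The set $Z(a)$ determines the cells, hence $\sigma$. By (F3) it also determines $c(a)$ modulo the span of $\sigma$. If $c(a)+\nu=c(a')+\nu'$ with $\nu,\nu'\in\sigma$, then uniqueness in (4) gives $a_\tau=a'_\tau$ for $\tau\supsetneq\sigma$. ∎

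### 3.3. The accelerated contraction

For $a\in\hat V$ and $s>0$ there is a unique tuple $a(s)$ with $\Phi(a(s))=e^{-s}\Phi(a)$. It is finite, and $a(s)\le a$. Indeed, descending the chain, we must solve

$$\phi(a_\sigma(s))=e^{-s}\phi(a_\sigma)\prod_{\tau\supsetneq\sigma}\frac{\chi(a_\tau)}{\chi(a_\tau(s))},$$

and by induction the right side is at most $e^{-s}\phi(a_\sigma)<2R$.

If $a$ is finite, then $a(s)$ is $C^1$ on $[0,\infty)$. Put $\theta(t)=\phi(t)/(t\phi'(t))=\max(1,2t/R-1)$. Logarithmic differentiation and descending induction give

$$\dot a_\sigma=-r_\sigma a_\sigma,\qquad r_\sigma=\prod_{\tau\supseteq\sigma}\theta(a_\tau).$$

So the path $x(s)=x_*+\sum a_\sigma(s)\nu_\sigma$ satisfies

$$\dot x=-(x-x_*)-\sum_\sigma b_\sigma\nu_\sigma,\qquad b_\sigma=(r_\sigma-1)a_\sigma\ge0. \tag{5}$$

If $b_\sigma>0$, then $a_\sigma>0$, $T_\sigma>R$ and $b_\sigma\le(2T_\sigma)^{N+1}$, where $N=\dim V/W$.

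**Lemma 4.** *If $R$ is large enough, then $x(0)\in X$ implies $x(s)\in\operatorname{int}_VX$ for all $s>0$.*

*Proof for $X=X_q$.* The set $X$ is defined in $V$ by inequalities $e^{\lambda_1/q}+e^{\lambda_2/q}\ge1$, where the $\lambda_i$ are differences of sums. If equality holds at $x\in X$, then $\lambda_i(x)<0$ for $i=1,2$. For $\kappa R>K$, Lemma 2 then gives $\lambda_i(\nu_\sigma)\le0$ whenever $b_\sigma>0$. By (5), $\lambda_i(\dot x)>0$. So every tight inequality has positive derivative along the path, and the claim follows.

*Proof for $X=X_L$.* It suffices to show that

$$v^T\dot C_\alpha v<0\quad\text{whenever }x\in X\text{ and }0\ne v\in\ker C_\alpha(x). \tag{6}$$

Indeed, suppose $x(s_0)\in X$. By (6) and first-order perturbation of eigenvalues, just after $s_0$ each $C_\alpha$ is nonsingular with one positive eigenvalue. Since $X$ is closed, the path stays in $X$. If some $C_\alpha$ were singular at a time $s_0>0$, it would have at least two positive eigenvalues just before $s_0$, which is impossible.

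To prove (6), we first polarize $C=C_\alpha(x)$. Replace each index $i$ with $c_{ii}>0$ by two copies. Put $2c_{ii}$ between the two copies, put zeros on the diagonal, and keep all other entries. Give each copy the weight $v_i/2$. Call the result $(\tilde C,\tilde v)$.

On vectors that are symmetric in the copies, the form $\tilde C$ is equivalent to $C$. The difference of two copies is an eigenvector with negative eigenvalue. So $(\tilde C,\tilde v)$ satisfies the hypotheses of Lemma 1. Let $G$ and $S_A$ be the quantities defined there.

For $\mu\in\mathbb R^J$ and distinct new indices $i,j$ lying over $\bar i,\bar j$, write $\mu_{ij}=\mu(\alpha+e_{\bar i}+e_{\bar j})$. Put

$$Q(\mu)=\sum_{i\ne j}\tilde v_i\tilde v_j\tilde c_{ij}\mu_{ij}.$$

Then $v^T\dot Cv=Q(\dot x)$. Terms of the form $\mu_{ij}=w_i+w_j$ contribute nothing to $Q$. Our choice of $x_*$ gives $(x-x_*)_{ij}=\log\tilde c_{ij}+w_i+w_j$ for suitable $w_i$. Hence $Q(x-x_*)=G>0$.

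Let $b_\sigma>0$. By Lemma 2, $\nu_\sigma\in D$, so the numbers $(\nu_\sigma)_{ij}$ satisfy the four-point condition. By the tree metric theorem [13, §4.3],

$$(\nu_\sigma)_{ij}=w_i+w_j+\sum_{A|B}\ell_{A|B}\,\delta_{A|B}(i,j).$$

Here $A|B$ runs over the splits given by the internal edges of a tree, $\ell_{A|B}>0$, and $\delta_{A|B}(i,j)$ is $1$ if the split separates $i$ from $j$ and $0$ otherwise. These data depend only on $(\alpha,\sigma)$. Since $\tilde C\tilde v=0$,

$$-Q(\nu_\sigma)=2\sum_{A|B}\ell_{A|B}S_A .$$

Fix such a split, distinct $i,i'\in A$ and distinct $j,j'\in B$. The functional $\lambda(\mu)=\mu_{ij}+\mu_{i'j'}-\mu_{ii'}-\mu_{jj'}$ satisfies $\lambda(\nu_\sigma)\ge2\ell_{A|B}>0$. By Lemma 2, the matrix $\tilde C$ satisfies (2) with $\eta=4e^{K-\kappa T_\sigma}$. For large $R$, Lemma 1 and (5) therefore give

$$Q(\dot x)\le-G\Big(1-K'\sup_{T\ge R}T^{N+1}e^{-\kappa T/2}\Big),$$

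where $K'$ is independent of $x$, $v$ and $R$. This is negative for large $R$. ∎

### 3.4. Conclusion

Let $\mathcal K=\Phi(\hat X)$. Lemma 4 and continuity give $e^{-s}\mathcal K\subseteq\mathcal K$. So for $a\in\hat X$ and $s>0$, the finite tuple $a(s/2)$ lies in $X/W$. By Lemma 4 again, $a(s)$ lies in its interior. The constant path at $x_*$ shows that $x_*$ is interior too.

On finite tuples $\Phi$ is injective, hence open by invariance of domain. Therefore $t\mathcal K\subseteq\operatorname{int}\mathcal K$ for $0\le t<1$. A compact set with this property is a closed ball [1, Corollary 2.3], here of dimension $N$. Every interior point of $\mathcal K$ lies in some $e^{-s}\mathcal K$, so it comes from a finite tuple. With Lemma 3, this proves part (1).

The moment map $[\pi]\mapsto\sum\pi_\beta\beta/\sum\pi_\beta$ sends an orbit with support $B$ bijectively onto the relative interior of $\operatorname{conv}B$ [9, §4.2]. By (F3), it sends each $Z(a)$ bijectively onto $P$. We obtain a continuous bijection of compact Hausdorff spaces $\mathcal U_J\to\mathrm{HC}(\underline L_J)\times P$. So $\mathcal U_J$ is a ball.

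A polynomial with support $J$ lies in exactly one of the sets $Z(a)$, namely its orbit closure. The remaining claims of part (2) follow by compactness. ∎

## 4. Proof of Theorem B(1) and (2)

View $Y_q=\mathrm{Gr}(d,n)(\mathbb T_q)$ as a compact subset of the standard simplex. These sets increase with $q$ [1, §3.2]. For $t>0$, the power map $\rho_t(p)=p^t$ is a homeomorphism $Y_q\to Y_{tq}$. So we need only consider $q=0$ and $q=1$.

**Part (1).** We use the maps $\rho_t$ as a homotopy, in the spirit of Anderson and Davis [3]. The points of $Y_0$ are the exponentials of M-concave functions on matroids. Since $Y_0$ is compact and semialgebraic, there is a retraction $r$ onto it from a neighbourhood $U$ in the simplex.

The bounded distance shown in Lemma 2 implies $\rho_t(\mathbb PL(d,n)_\boxtimes)\subseteq U$ for small $t$. The composite

$$Y_0\hookrightarrow\mathbb PL(d,n)_\boxtimes\xrightarrow{\ r\rho_t\ }Y_0$$

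equals $\rho_t$, so it is homotopic to the identity. It factors through a ball, so $Y_0$ is contractible.

Triangulating the semialgebraic pair $(Y_1,Y_0)$ now gives a contractible neighbourhood of $Y_0$ in $Y_1$. It contains $Y_t=\rho_t(Y_1)$ for small $t$. Since $\rho_t$ is homotopic to the identity of $Y_1$, the space $Y_1$ is contractible.

**Part (2).** By duality, assume $d\le2$ and $n\ge2d$. For $d\le1$ the space is a simplex. For $d=2$ it is defined by the Ptolemy inequalities

$$g(p)=p_{ik}p_{jl}+p_{il}p_{jk}-p_{ij}p_{kl}\ge0.$$

We use the flow of Brändén [5]. For $a\ne b$, define $N_{ab}$ by $(N_{ab}p)_{bj}=p_{aj}$ for $j\ne a,b$, with all other entries zero. Then $e^{tN_{ab}}=1+tN_{ab}$.

If $g$ does not involve $b$, this map leaves $g$ unchanged. Otherwise it changes $g$ to $g+tg'$, where $g'$ is $g$ with $b$ replaced by $a$ and $p_{aa}=0$. As $g'\ge0$ on $Y_1$, the map preserves the cone over $Y_1$ for $t\ge0$. By the Lie product formula so does $e^{tA}$, where $A=\sum N_{ab}$ is the adjacency matrix of the Johnson graph.

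For $t>0$ and $p\in Y_1$, all coordinates of $e^{tA}p$ are positive. Each $g$ is then strictly increasing along the flow: every $N_{ab}$ contributes a nonnegative amount to its derivative, and $N_{ji}$ contributes $2p_{jk}p_{jl}>0$. So $e^{t(A-2(n-2))}$ maps $Y_1$ into its interior in the hyperplane $\sum p_{ij}=1$. In particular $Y_1$ is the closure of its interior. The flow also strictly decreases Euclidean distance to the barycentre.

By [10, Lemma 2.3], if a flow with this contraction property maps the closure of a bounded open set into that set for all $t>0$, then the closure is a ball. ∎

## 5. Proof of Theorem B(3)

In this section "matroid" means $\mathbb T_1$-matroid. These are closed under duality and minors [4]. They are clearly closed under adding loops and parallel copies, and hence also under series extension.

We will place twelve points on the line at infinity of a plane. Parallelograms then impose quadratic inequalities on any new point $z$, and these inequalities will have an isolated solution. Two distant copies of the system prevent $z$ from escaping into the affine plane.

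We write a rank 3 matroid as a symmetric function $p(x,y,w)$ that vanishes when an argument is repeated. For any element $o$, the bracket $[x,y]=p(o,x,y)$ satisfies the *Ptolemy relation at $o$*:

$$\big([x,y][w,w'],\ [x,w][y,w'],\ [x,w'][y,w]\big)\text{ is null.}$$

Call $o$ *free* if $[x,y]>0$ for all distinct $x,y\ne o$. We use two elementary facts.

* **(N1)** A nonzero null family stays null when sufficiently small entries are appended.
* **(N2)** If $(a,b,e)$ and $(a',b',e)$ are null, so is $(a,b,a',b')$.

### 5.1. Replacing a point by a small cluster

Let $p'$ be a rank 3 matroid on $X\sqcup\{o\}$ with $o$ free, and let $[\,,]$ be the bracket at $o$. Extend it homogeneously to formal positive multiples of elements of $X$.

Let $C$ be a set of two or four new elements. For distinct $i,j\in C$ let $v_{ij}=v_{ji}$ be such a formal multiple, and put $v_{ii}=0$. If $|C|=4$, assume there is $\Delta>0$ such that, whenever $\{i,j,k,l\}=C$:

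* **(I1)** $[v_{ij},v_{ik}]=\Delta$;
* **(I2)** $\big([v_{ij},x][v_{kl},y],\ [v_{ik},x][v_{jl},y],\ [v_{il},x][v_{jk},y],\ \Delta[x,y]\big)$ is null for all $x,y\in X$.

By Ptolemy and (I1) alone, both of the families

$$\big([v_{ij},x],[v_{ik},x],[v_{jk},x]\big),\qquad\big([v_{ij},x],[v_{ik},x],[v_{il},x]\big) \tag{7}$$

are null. The first is also null when indices coincide.

**Lemma 5.** *For all small $\mu>0$, the following formulas define a matroid on $X\sqcup C$, where $x,y,w\in X$ and $i,j,k\in C$ are distinct:*

$$p(x,y,w)=p'(x,y,w),\quad p(i,x,y)=[x,y],\quad p(i,j,x)=\mu[v_{ij},x],\quad p(i,j,k)=\mu^2\Delta .$$

*Proof.* We check (1). Put $m=|T\cap C|$. First let $S\subseteq X$.

* For $m\le1$ we get a relation of $p'$.
* For $m=2$ or $4$, the terms with $e\in C$ are equal and positive.
* For $m=3$, the terms with $e\in C$ are proportional to the first family in (7), and are not all zero.

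For $m\ge2$, the terms with $e\notin C$ have higher order in $\mu$, so (N1) applies.

Next let $S=\{i,x\}$ with $i\in C$ and $x\in X$.

* For $m=0$ we get a relation of $p'$.
* For $m=1$ we get a nonzero Ptolemy triple and one term of size $O(\mu)$. Apply (N1).
* For $T=\{j,k,w,w'\}$ the terms are $\mu$ times
 $$[x,w][v_{jk},w'],\quad[x,w'][v_{jk},w],\quad[v_{ij},x][w,w'],\quad[v_{ik},x][w,w'].$$
 The first two form a null triple with $[v_{jk},x][w,w']$ by Ptolemy. So do the last two, by (7). Apply (N2).
* For $m=3$ we get (I2) if $i\notin T$. If $i\in T$, then by (I1) we get a Ptolemy triple.
* For $m=4$ we get the second family in (7).

Finally let $S=\{i,j\}\subseteq C$, and write $v_{ij}=\lambda c$ with $c\in X$. Then $p(i,j,\cdot)=\mu\lambda\,p(i,c,\cdot)$, so this reduces to the previous case. ∎

A free element of $X$ stays free, provided no $v_{ij}$ is a multiple of it. If $C=\{i,j\}$ and $v_{ij}=c$, then $i$ and $j$ are free once $c$ is deleted.

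### 5.2. The line at infinity

There are seven *types*: $a_i$ and $b_i$ for $i\in\mathbb Z/3$, and $z$. Define a symmetric function $F$ on pairs of types by

$$F(a_i,b_i)=2,\qquad F(a_i,b_{i+1})=1.9,\qquad F=\tfrac12\text{ on equal types},\qquad F=1\text{ otherwise.}$$

Let $L=\{a_i^\pm,b_i^\pm\}$ consist of twelve elements with the indicated types. Let $\hat L$ consist of $L$, one element $z$ of type $z$, and 23 auxiliary elements of type $a_0$. We write $*$ for any auxiliary element.

Put $[x,x]=0$. For distinct $x,y\in\hat L$ put $[x,y]^2=F(x,y)$, with one exception. If $x,y\in L$ and $F(x,y)=1$, put $[x,y]^2=1-\varepsilon$ when their signs agree and $[x,y]^2=1+\varepsilon$ when they differ.

We single out twelve *frames* $(s,t,g,h)$. For each $i$ and each choice of sign they are

$$(a_i^\pm,\ b_i^\mp,\ b_{i-1}^\pm,\ a_{i+1}^\pm)\qquad\text{and}\qquad(b_i^\pm,\ a_i^\mp,\ b_{i-1}^\pm,\ a_{i+1}^\pm).$$

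To a frame we attach the *parallelogram* $C=\{1,2,3,4\}$ with

$$v_{12}=v_{34}=\sqrt{1+\varepsilon}\;s,\quad v_{14}=v_{23}=\sqrt{1-\varepsilon}\;t,\quad v_{13}=\sqrt2\,g,\quad v_{24}=\sqrt2\,h .$$

We have $[s,t]^2=2$, $[s,g]^2=[s,h]^2=1-\varepsilon$ and $[t,g]^2=[t,h]^2=1+\varepsilon$. So (I1) holds with $\Delta=\sqrt{2(1-\varepsilon^2)}$. Condition (I2) says that the following family $(\Pi_0,\Pi_1,\Pi_2,\Pi_3)$ is null for all $x,y$:

$$\Pi(x,y)=\big(2[g,x][h,y],\ (1+\varepsilon)[s,x][s,y],\ (1-\varepsilon)[t,x][t,y],\ \Delta[x,y]\big).$$

**Lemma 6.** *For small $\varepsilon>0$, the bracket on $\hat L$ satisfies the Ptolemy relations, and $\Pi(x,y)$ is null for every frame and all $x,y\in\hat L$.*

*Proof.* Ptolemy relations with a repeated element are trivial. For four distinct elements we show that the inequalities are strict at $\varepsilon=0$.

* If three elements share a type, the three products are equal and positive.
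* Otherwise, if two share a type, then two products are equal and at least $1$, and the third lies in $(0,1]$.
* If the types are distinct, all products lie in $[1,2]$. Equality would require the products $(2,1,1)$, hence the types $a_i,b_i,a_j,b_j$. But then $[a_i,b_j][a_j,b_i]=\sqrt{1.9}$.

Now consider $\Pi$. If $x\in\{s,t,g\}$ or $y\in\{s,t,h\}$, one entry vanishes and the rest is proportional to a family in (7). Also $\Pi(z,z)=(2,1+\varepsilon,1-\varepsilon,0)$ is null.

In all other cases we show that the inequalities are strict at $\varepsilon=0$. By symmetry, assume that $s,t,g,h$ have types $a_0,b_0,b_2,a_1$. The relevant values of $F$ are:

| | $a_0$ | $b_0$ | $a_1$ | $b_2$ | $a_2$ | $b_1$ | $z$ |
|---|---|---|---|---|---|---|---|
| $g$ | 1 | 1 | 1.9 | 1/2 | 2 | 1 | 1 |
| $h$ | 1 | 1 | 1/2 | 1.9 | 1 | 2 | 1 |
| $s$ | 1/2 | 2 | 1 | 1 | 1 | 1.9 | 1 |
| $t$ | 2 | 1/2 | 1 | 1 | 1.9 | 1 | 1 |

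Suppose $x$ and $y$ have the same type. Then $\Pi_3\le1$. Up to order, $(\Pi_0,\Pi_1,\Pi_2)$ is $(2,2,\frac12)$, $(\sqrt{3.8},1,1)$ or $(2\sqrt2,1.9,1)$. Each of these satisfies the strict triangle inequalities.

Suppose the types differ. Then $\Pi_0\ge1$, $\Pi_1,\Pi_2\le2$ and $\sqrt2\le\Pi_3\le2$. Also $\Pi_1\Pi_2\ge1$, so $\Pi_1+\Pi_2\ge2$. Only $\Pi_0<\Pi_1+\Pi_2+\Pi_3$ remains to be checked, and it is clear if $\Pi_0\le2\sqrt2$. Four ordered pairs of types remain.

* For $(a_1,b_1)$ and $(a_2,b_2)$, we have $\Pi_0=2\sqrt{3.8}<4$ and $\Pi_3=2$.
* For $(a_1,b_2)$, the inequality reads $3.8<2+\sqrt{3.8}$.
* For $(a_2,b_1)$, it reads $4<2\sqrt{1.9}+\sqrt2$. ∎

Fix such an $\varepsilon\in(0,1)$.

**Lemma 7.** *Up to scaling, the constant vector is an isolated solution $u\in\mathbb R^L_{>0}$ of the twelve inequalities*

$$2u_gu_h\le(1+\varepsilon)u_s^2+(1-\varepsilon)u_t^2\qquad\text{(one for each frame).}$$

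*Proof.* Put $u=e^v$. The linearized inequalities are

$$\ell(v)=(1+\varepsilon)v_s+(1-\varepsilon)v_t-v_g-v_h\ge0.$$

Each element of $L$ occurs once as $s$, once as $t$, and twice as $g$ or $h$. So the twelve forms $\ell$ sum to zero.

Their common kernel consists of the constants. To see this, note that the system is invariant under exchanging the signs $\pm$, so we may treat even and odd $v$ separately. In both cases the two kinds of frames give $v(a_i^+)=v(b_i^+)=:v_i$; in the even case this uses $\varepsilon\ne0$. For even $v$ we then get $v_{i-1}+v_{i+1}=2v_i$, so $v$ is constant. For odd $v$ we get $v_{i-1}+v_{i+1}=2\varepsilon v_i$, so $v=0$ because $2\varepsilon\notin\{2,-1\}$.

Hence $\min_\ell\ell(v)\le-c\|v\|$ on the hyperplane $\sum v=0$, for some $c>0$. Near $0$ this dominates the quadratic error. ∎

By Lemma 7 and compactness, we can fix $\rho,\delta\in(0,\frac1{10})$ such that no $u$ with $\max u=1$ and $\min u=1/(1+\rho)$ satisfies all twelve inequalities

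$$2(u_g-4\delta)(u_h-4\delta)\le(1+\varepsilon)(u_s+4\delta)^2+(1-\varepsilon)(u_t+4\delta)^2 . \tag{8}$$

### 5.3. The matroid

Start with $\hat L\sqcup\{o\}$. Put $p(o,x,y)=[x,y]$, and put $p=0$ on triples in $\hat L$. This is a matroid by Lemma 6, and $o$ is free. Call the elements outside $\hat L$ *affine*.

Apply Lemma 5 to split $o$ into two points with $v_{ij}=*$, and delete the auxiliary element just used. Let $\Lambda$ be the value of $\mu$ in this step. Split 22 more times in the same way, so that each of the first two points becomes a group of twelve free points.

In each group, replace the twelve points one at a time by the parallelograms of the twelve frames. In every step after the first, take $\mu\le\delta\Lambda/2$.

We must check (I2) when a point $o$ is replaced by a parallelogram. Every other affine point $x$ satisfies $p(o,x,c)=\lambda_x[*,c]$ for all $c\in L\cup\{z\}$, with some $\lambda_x>0$. So Lemma 6 covers $\Pi(x,y)$ unless both $x$ and $y$ are affine. In that case $(\Pi_0,\Pi_1,\Pi_2)$ is proportional to the first three entries of $\Pi(*,*)$, so it is null. The Ptolemy relation for $s,t,x,y$ gives $\Pi_3\le2\sqrt{\Pi_1\Pi_2}\le\Pi_1+\Pi_2$. So $\Pi(x,y)$ is null.

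We obtain a matroid $\hat p$ on $E\sqcup\{z\}$. Here $E=L\sqcup P_1\sqcup P_2$, where $P_1,P_2$ come from the two groups, and $|E|=12+48+48=108$. Let $p$ be the restriction of $\hat p$ to $E$. For $c,c',c''\in L$ and affine $i,j$ it has the following properties.

* **(a)** $p(c,c',c'')=0$ and $p(i,c,c')=[c,c']$.
* **(b)** $p(i,j,c)=\Lambda[*,c]$ if $i\in P_1$ and $j\in P_2$.
* **(c)** $p(i,j,c)\le\delta\Lambda$ if $i$ and $j$ lie in the same $P_k$.
* **(d)** For each frame, each $P_k$ contains a parallelogram on which $p(i,j,c)=\mu[v_{ij},c]$ for some $\mu>0$.

### 5.4. Its extension space is disconnected

For a matroid $p$, let $\operatorname{Ext}(p)$ be the set of nonzero vectors $y$ such that setting $p(A+z)=y_A$ extends $p$ to a matroid of the same rank with one new element $z$. It is invariant under positive scaling.

Fix $i_1\in P_1$ and $i_2\in P_2$. For $y\in\operatorname{Ext}(p)$ put $u^k=(y_{i_kc})_{c\in L}$ and $m_k=\max u^k$. Define

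$$\Omega=\{y\in\operatorname{Ext}(p):\ 0<m_k\le(1+\rho)\min u^k\ \text{ for }k=1,2\}.$$

**Proposition 8.** *$\Omega$ is a nonempty proper subset of $\operatorname{Ext}(p)$, and it is open and closed.*

*Proof.* The extension $\hat p$ has $u^1=u^2=(1,\dots,1)$, so it lies in $\Omega$. A parallel copy of an element $c\in L$ has $u^1_c=0$, so it does not.

Let $y\in\operatorname{Ext}(p)$. The Ptolemy relations at $c$ for $z,c',c'',i$, together with (a), show that $y_{cc'}=\gamma[c,c']$ for a single constant $\gamma\ge0$. The Ptolemy relations at $c$ for $z,c',i,j$, and at $i$ for $z,j,c,c'$, then say that

$$\big(y_{ic},\ y_{jc},\ \gamma\,p(i,j,c)\big)\ \text{ is null}, \tag{9}$$

$$\big(y_{ij}[c,c'],\ y_{ic}\,p(i,j,c'),\ y_{ic'}\,p(i,j,c)\big)\ \text{ is null}. \tag{10}$$

Now let $y\in\Omega$, and assume by symmetry that $m_1\le m_2$. Put $H=\gamma\Lambda/\sqrt2$. Apply (9) and (b) to $i_1,i_2$, first with $c=b_0^+$ and then with $c=a_0^+$. This gives

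$$2H\le m_1+m_2,\qquad m_2\le1.1\,(m_1+H).$$

Hence $H\le\frac73m_1$, and so

$$\max(m_1,m_2,\gamma\Lambda)\le4\min(m_1,m_2). \tag{11}$$

By (9), (11) and (c),

$$|y_{ic}-u^k_c|\le4\delta m_k\qquad(i\in P_k,\ c\in L). \tag{12}$$

*Closedness.* By (10), (11) and (12), we have $\|y\|\le K\min(m_1,m_2)$ on $\Omega$, with $K$ depending only on $p$. So a nonzero limit of points of $\Omega$ has $m_1,m_2>0$, and it lies in $\Omega$.

*Openness.* Consider a parallelogram in $P_k$. If $v_{ij}=\lambda c$, then $p(i,j,c)=0$, and (10) gives $y_{ij}=\mu\lambda\,y_{ic}$. The Ptolemy inequality $y_{13}y_{24}\le y_{12}y_{34}+y_{14}y_{23}$ at $z$ therefore becomes

$$2y_{1g}y_{2h}\le(1+\varepsilon)y_{1s}y_{3s}+(1-\varepsilon)y_{1t}y_{2t}.$$

By (12), the vector $u^k/m_k$ satisfies (8) for all twelve frames. By the choice of $\rho$ and $\delta$, this forces $m_k<(1+\rho)\min u^k$. So the inequalities defining $\Omega$ are strict on $\Omega$. ∎

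### 5.5. End of the proof

By duality, assume $d\ge3$ and $n\ge d+106$. Replace $i_1$ by a series class $I$ of $d-2$ elements, and add loops. This gives a matroid $p^+$ of rank $d$ on $n-1$ elements. For each $e\in I$, contracting $I-e$ and deleting the loops recovers $p$, with $e$ in the role of $i_1$.

So each $y\in\operatorname{Ext}(p^+)$ gives vectors $y^{(e)}\in\operatorname{Ext}(p)\cup\{0\}$. They are not all zero. Otherwise $z$ could replace no element of the basis $I\cup\{c,c'\}$, where $c\ne c'$ lie in $L$, and $z$ would be a loop.

Let $\Omega^+$ be the set of $y$ with $y^{(e)}\in\Omega$ for all $e$. It is open. At a limit point, each $y^{(e)}$ lies in $\Omega\cup\{0\}$, and one of them is nonzero. The coordinate $y^{(e)}_{i_1c}=y_{I+c}$ is then positive and independent of $e$, so all of them are nonzero. Hence $\Omega^+$ is closed. The series extensions of the two extensions in Proposition 8 show that $\Omega^+$ is nonempty and proper.

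The unit vectors in $\Omega^+$ and in $\operatorname{Ext}(p^+)\setminus\Omega^+$ thus form two disjoint nonempty compact sets. Choose disjoint open neighbourhoods $O_1,O_2$ of them.

Write points of $Y=\mathrm{Gr}(d,n)(\mathbb T_1)$ as $(\tilde p,y)$, where $y$ collects the coordinates containing $z$. Let $Y'=\{y=0\}$. The relations (1) are closed conditions and are invariant under positive scaling of $y$. So for every small enough neighbourhood $U$ of $(p^+,0)$ in $Y$, the map $(\tilde p,y)\mapsto y/\|y\|$ sends $U\setminus Y'$ into $O_1\sqcup O_2$. Both sets are met, since $(p^+,ty)\to(p^+,0)$ as $t\to0$. Hence $U\setminus Y'$ is disconnected for all small $U$.

Suppose that $Y$ were a manifold with boundary. It is connected and contains a neighbourhood of the barycentre of the simplex, so its dimension would be $\binom nd-1$. By invariance of domain, its manifold interior would be open in the affine hull of the simplex, and would therefore miss $Y'$. A half-ball stays connected when any part of its boundary is removed. So $(p^+,0)$ would have arbitrarily small neighbourhoods $U$ with $U\setminus Y'$ connected. This contradiction proves Theorem B(3). ∎
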